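# Commutativity and spectrum preservers for arbitrary sets of eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n\ge3$. For every connected set $X\subseteq\mathbb C$ with more than one point, we classify the continuous commutativity and spectrum preservers on the normal, diagonalizable, and arbitrary $n\times n$ matrices with spectrum in $X$. The exotic "eversion" preserver occurs on the last two domains exactly when $X$ is a curve of class $C^{n-2,1}$ or $C^{n-1}$, respectively. On normal and diagonalizable matrices we give a classification for every $X$ with at least $n$ points. We also determine for which $X$ all preservers are conjugations or transpose conjugations, and we treat spectrum-shrinking maps into matrices of any size.

## 1. Introduction

Fix $n\ge3$ and write $M_n=M_n(\mathbb C)$. For $X\subseteq\mathbb C$, let
$$\mathcal N(X)\subseteq\mathcal D(X)\subseteq\mathcal M(X)$$
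be the sets of normal, diagonalizable, and arbitrary matrices in $M_n$ with spectrum in $X$. A *preserver* on one of these sets is a continuous map $\phi$ into $M_n$ that sends commuting pairs to commuting pairs and satisfies $\sigma(\phi(A))=\sigma(A)$ as sets. The *standard* maps are $A\mapsto TAT^{-1}$ and $A\mapsto TA^\top T^{-1}$. Throughout, $T$ denotes an invertible matrix and $\theta$ a standard map.

A *frame* is a tuple $P=(P_1,\dots,P_n)$ of rank-one idempotents with $P_iP_j=0$ for $i\ne j$. Let $\mathcal F$ be the space of frames and $\mathcal F^\perp$ the compact subspace of self-adjoint frames. Both are connected. Put $\lambda\cdot P=\sum_i\lambda_iP_i$. The group $S_n$ permutes the entries of tuples, and $w\lambda\cdot wP=\lambda\cdot P$. *Eversion* is the map on diagonalizable matrices given by
$$\Phi(\lambda\cdot P)=\lambda\cdot P^*,\qquad P^*=(P_1^*,\dots,P_n^*).$$
Finally, $\operatorname{Conf}_k(X)\subseteq X^k$ is the set of tuples with distinct entries, and *perfect* means without isolated points.

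### Previous results

Šemrl [S] proved that every preserver on $M_n$ is standard. Petek [P] treated Hermitian matrices, where one can also sort the eigenvalues; see also [C4]. Chirvasitu, Gogić and Tomašević [CGT] extended Šemrl's theorem to normal, unitary and other classical sets of matrices. They also determined the characteristic polynomials of the values of continuous spectrum-shrinking maps from these sets into $M_m$. Gogić [Go] gave a version for power-associative algebras.

Chirvasitu [C2] treated $\mathcal N(X)$ for simple curves and Jordan curves. For $\mathcal D(X)$ and $\mathcal M(X)$ over a simple curve, he exhibited eversion and left the classification open.

The most general result on all three domains is in [C1]. It assumes:

**(H)** $X$ is perfect, $S_n$ acts transitively but not freely on the components of $\operatorname{Conf}_n(X)$, and the collision graph of each component contains an $n$-cycle.

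Theorem A of [C1] is the case where $\operatorname{Conf}_n(X)$ is connected. Under (H), every preserver is of the form $\theta$ or $\theta\circ\Phi$. The second form occurs on $\mathcal D(X)$, respectively $\mathcal M(X)$, when the divided difference of order $n-1$ of $z\mapsto\bar z$ is locally bounded, respectively has limits, at the diagonal. This criterion comes from Niemiec [N].

### New results

Call $X$ *orderable* if it has a linear order $\prec$ for which $\{(x,y):x\prec y\}$ is open in $X^2$. Every set with a continuous injection into $\mathbb R$ is orderable. Examples are arcs and the graph of $\sin(1/t)$ together with the origin.

Call a connected set $X$ a *$C^k$ curve* if every point has a neighbourhood in $X$ which, after a rigid motion, is the graph of a real $C^k$ function on a nondegenerate compact interval. A *$C^{k,1}$ curve* is defined in the same way, with Lipschitz $k$-th derivative. Such curves are connected one-manifolds, possibly with boundary, so each is homeomorphic to an interval or a circle.

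**Theorem 1.** *Let $X\subseteq\mathbb C$ be connected, with more than one point. The preservers on $\mathcal N(X)$, $\mathcal D(X)$ and $\mathcal M(X)$ are exactly the following.*

1. *On each domain, the standard maps.*
2. *On each domain, if $X$ is orderable, the maps $A\mapsto T\operatorname{diag}(\lambda_1,\dots,\lambda_n)T^{-1}$, where $\lambda_1\preceq\dots\preceq\lambda_n$ are the eigenvalues of $A$.*
3. *On $\mathcal D(X)$, if $X$ is a $C^{n-2,1}$ curve, the maps $\theta\circ\Phi$.*
4. *On $\mathcal M(X)$, if $X$ is a $C^{n-1}$ curve, the continuous extensions of the maps $\theta\circ\Phi$.*

**Theorem 2.** *Let $X\subseteq\mathbb C$ be any set with at least two points. All preservers on $\mathcal N(X)$ are standard if and only if $\operatorname{Conf}_2(X)$ is connected. All preservers on $\mathcal D(X)$, respectively $\mathcal M(X)$, are standard if and only if $\operatorname{Conf}_2(X)$ is connected and $X$ is not a Jordan curve of class $C^{n-2,1}$, respectively $C^{n-1}$.*

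To treat disconnected sets, call a continuous $g:X^n\to X^n$ a *spectral map* if $g(\lambda)$ and $\lambda$ always have the same set of entries. A map on tuples is *equivariant* if $g(w\lambda)=wg(\lambda)$, and *symmetric* if $g(w\lambda)=g(\lambda)$, for all $w\in S_n$. For a spectral map $g$, consider the following formulas for $\phi(\lambda\cdot P)$.

- **Type I:** $\theta(g(\lambda)\cdot P)$, with $g$ equivariant.
- **Type II:** $\theta(g(\lambda)\cdot P^*)$, with $g$ equivariant.
- **Type III:** $T\operatorname{diag}(g(\lambda))T^{-1}$, with $g$ symmetric.
- **Type IV:**
$$T\Big[\big(g_1(\lambda)Q(P)+g_2(\lambda)(I_2-Q(P))\big)\oplus\operatorname{diag}(g_3(\lambda),\dots,g_n(\lambda))\Big]T^{-1}.$$
Here $g$ is symmetric, $g_1=g_2$ outside $\operatorname{Conf}_n(X)$, and $Q$ is a nonconstant continuous symmetric map from frames to rank-one idempotents in $M_2$.

On $\mathcal N(X)$ only self-adjoint frames are used, so types I and II coincide there.

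Let $g:X^n\to\mathbb C^n$ be equivariant. Then $\lambda_i=\lambda_j$ implies $g_i(\lambda)=g_j(\lambda)$. Let $p_\lambda$ be the polynomial of least degree with $p_\lambda(\lambda_i)=g_i(\lambda)$ for all $i$. We say that $g$ has *bounded interpolants* if $\lambda\mapsto p_\lambda$ is locally bounded on $X^n$. It has *continuous interpolants* if the restriction of this map to $\operatorname{Conf}_n(X)$ extends continuously to $X^n$.

**Theorem 3.** *Let $X\subseteq\mathbb C$ be any set with at least $n$ points.*

**(a)** *The preservers on $\mathcal N(X)$ are exactly the maps of types I, III and IV.*

**(b)** *The preservers on $\mathcal D(X)$ are exactly the maps of:*

- *type I, where $g$ has bounded interpolants;*
- *type II, where $\bar g$ has bounded interpolants;*
- *type III;*
- *type IV, where $(g_1-g_2)(\lambda^k)\,Q(P^k)\to0$ whenever $\lambda^k\cdot P^k$ converges in $\mathcal D(X)$ to a matrix with a repeated eigenvalue.*

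**(c)** *Suppose $X$ is perfect, and either $n\ge4$ or $X$ is not totally disconnected. Then type IV does not occur. The preservers on $\mathcal M(X)$ are exactly the continuous extensions of the maps of type I where $g$ has continuous interpolants, of type II where $\bar g$ has continuous interpolants, and of type III.*

Type IV does occur for $n=3$ and the middle-thirds Cantor set. For a nonconstant triple, take the first ternary digit on which the entries disagree. Let $g_3$ be the entry that differs there from the other two, and let $g_1\le g_2$ be those two. Any bounded $Q$ as in type IV then gives a preserver on $\mathcal D(X)$.

**Theorem 4.** *Suppose $\operatorname{Conf}_2(X)$ is nonempty and connected, and let $m\ge1$. Let $\phi$ be a continuous commutativity-preserving map from $\mathcal N(X)$ or $\mathcal D(X)$ to $M_m$ with $\sigma(\phi(A))\subseteq\sigma(A)$. Then there are $T\in GL_m$ and integers $p,q,r,s\ge0$ such that, for every $A$, the semisimple part of $\phi(A)$ is*
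$$T\big(A^{\oplus p}\oplus(A^\top)^{\oplus q}\oplus\Phi(A)^{\oplus r}\oplus(\Phi(A)^\top)^{\oplus s}\big)T^{-1}.$$
*For these $X$, Theorem 1 therefore remains true on all three domains when spectrum preservation is weakened to $\sigma(\phi(A))\subseteq\sigma(A)$.*

Theorem 3(a),(b) removes all of (H). Theorem 2 gives a necessary and sufficient condition for rigidity. Theorem 1 settles, for complex matrices, the question left open in [C2], and identifies geometrically the sets that admit eversion. It also shows that **the exotic alternative in [C1, Theorem A] never occurs under that theorem's hypothesis**; see Section 7.

For sets outside Theorem 3(c), we describe preservers on $\mathcal M(X)$ only through their restrictions to $\mathcal D(X)$. Theorem 4 makes no assertion about nilpotent parts.

## 2. Maps on rank-one idempotents

We use two classical theorems.

- **Gleason [Gl].** For $n\ge3$, a continuous function on rank-one orthogonal projections with the same sum over every self-adjoint frame is the restriction of a linear functional on $M_n$.
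- **Jacobson–Rickart [JR].** A unital Jordan homomorphism $M_n\to M_m$, that is, a unital linear map preserving squares, has the form $A\mapsto T(A^{\oplus p}\oplus(A^\top)^{\oplus q})T^{-1}$.

Analogues of Gleason's theorem for idempotents go back to Mushtari and Matveichuk [MM]. We prove the version we need. Write $e_i$ and $\varepsilon_i$ for the standard columns and rows, and $E_{ij}=e_i\varepsilon_j$.

**Lemma 5.** *A continuous complex function $f$ on the rank-one idempotents of $M_n$ with the same sum over every frame is the restriction of a real-linear map $M_n\to\mathbb C$.*

*Proof.* For all $a,b\in\mathbb C$, the tuple
$$(E_{11}+aE_{12}+bE_{13},\ E_{22}-aE_{12},\ E_{33}-bE_{13},\ E_{44},\dots,E_{nn})\tag{1}$$
is a frame. Thus $f(E_{11}+aE_{12}+bE_{13})$ is a function of $a$ plus a function of $b$. The same holds in every basis.

Let $E$ be an idempotent with range $\mathbb Cx$. It follows that
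$$\eta\longmapsto f(E+x\eta)-f(E),$$
defined on rows $\eta$ with $\eta x=0$, is additive on linearly independent pairs. Since $n-1\ge2$, continuity makes it additive, and then real-linear. So $f$ is real-affine on the idempotents with a given range. By transposition, it is also real-affine on those with a given kernel.

For a rank-one nilpotent $x\eta$, define
$$\ell(x\eta)=f(E+x\eta)-f(E),$$
where $E$ is any idempotent with range $\mathbb Cx$. This is independent of $E$ and continuous in $x\eta$. Put $\ell(0)=0$. The frame (1), with $a=1$ and $b=0$ in a suitable basis, gives
$$\ell(x\eta)=f(E')-f(E'-x\eta)$$
for an idempotent $E'$ with kernel $\ker\eta$. Hence $\ell(x\eta)$ is real-linear in each of $x$ and $\eta$, subject to $\eta x=0$.

Let $\mathbf 1=\sum e_i$. The diagonal of $\mathbf 1\eta$ is $\eta$, so the space of these matrices meets the space of matrices with zero diagonal trivially. After subtracting a real-linear map from $f$, we may therefore assume
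$$\ell(cE_{ij})=0\quad(i\ne j,\ c\in\mathbb C),\qquad \ell(\mathbf 1\eta)=0\quad(\eta\mathbf 1=0).$$
We show that now $\ell=0$.

First, $\ell(x\eta)=0$ when $x$ and $\eta$ have disjoint supports. Thus, for $i\ne j$ and $x_ix_j\ne0$, we can write
$$\ell\big(cx(\varepsilon_i/x_i-\varepsilon_j/x_j)\big)=\kappa_{ij}(c,x_i/x_j),\tag{2}$$
where $\kappa_{ij}$ is continuous in its second variable and $\kappa_{ij}(c,1)=0$. Additivity in the row gives
$$\kappa_{ij}(c,s)+\kappa_{jk}(c,t)=\kappa_{ik}(c,st)\qquad(i,j,k\text{ distinct}).$$
Setting $s=1$ or $t=1$ shows that all $\kappa_{ij}$ equal one function $\kappa$. Each $\kappa(c,\cdot)$ is then a continuous homomorphism $\mathbb C^\times\to(\mathbb C,+)$, so it is a multiple of $\log|t|$.

Take $x=(e_1-e_2)+(e_1-e_3)$ and $\eta=c(\varepsilon_1+\varepsilon_2+\varepsilon_3)$. Additivity in $x$ gives $\ell(x\eta)=2\kappa(c,-1)=0$. Splitting $\eta$ as $c(\varepsilon_1/2+\varepsilon_2)+c(\varepsilon_1/2+\varepsilon_3)$ gives $\ell(x\eta)=2\kappa(c,-2)$. Hence $\kappa=0$. By (2), $\ell(x\eta)=0$ when $x$ has no zero coordinate, and then always by continuity.

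So $f$ is constant on the idempotents with a given range, and on those with a given kernel. Any two lines have a common complementary hyperplane, so $f$ is constant. A constant is the restriction of a multiple of the trace. ∎

For $m=n$, the next proposition recovers the continuous frame rigidity theorems of [C3].

**Proposition 6.** *Let $\psi$ be a continuous map from the rank-one idempotents of $M_n$ to $M_m$. Suppose it sends every frame to a tuple of mutually annihilating idempotents with sum $I$. Then*
$$\psi(E)=T\big(E^{\oplus p}\oplus(E^\top)^{\oplus q}\oplus(E^*)^{\oplus r}\oplus\bar E^{\oplus s}\big)T^{-1}$$
*for some $T,p,q,r,s$. The same holds, with $r=s=0$, for orthogonal projections and self-adjoint frames.*

*Proof.* In the self-adjoint case, Gleason's theorem extends $\psi$ to a unital linear map. This map preserves squares of Hermitian matrices, hence of all matrices. Apply [JR].

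In the general case, Lemma 5 gives $\psi(E)=L_1(E)+L_2(E^*)$ with $L_1,L_2$ complex-linear. For $S,S'\in GL_n$, consider the matrices
$$R_i=L_1(SE_{ii}S^{-1})+L_2\big((S'E_{ii}S'^{-1})^*\big).$$
They are holomorphic in $S$ and antiholomorphic in $S'$. The identities $R_iR_j=\delta_{ij}R_i$ and $\sum R_i=I$ hold when $S=S'$, so they hold for all $S,S'$. This has two consequences.

First, $J=L_1+L_2$ is unital and preserves squares of diagonalizable matrices. By density it is a Jordan homomorphism.

Second, for any frames $P,P'$, the matrices $R_{ij}=L_1(P_i)+L_2(P'_j)$ satisfy $R_{ij}R_{kl}=0$ whenever $i\ne k$ and $j\ne l$. Hence
$$L_1(P_1-P_2)=R_{11}-R_{21}\quad\text{and}\quad L_2(P'_2-P'_3)=R_{32}-R_{33}$$
annihilate each other. Such differences span $\mathfrak{sl}_n$. Let $\mathcal A_k$ be the algebra generated by $L_k(\mathfrak{sl}_n)$, without adjoining a unit. Then $\mathcal A_1\mathcal A_2=\mathcal A_2\mathcal A_1=0$.

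Since $(n-1)I=\sum_{i<j}(E_{ii}-E_{jj})^2$, we have $J(M_n)\subseteq\mathcal A_1+\mathcal A_2$. Write $I_m=Z_1+Z_2$ with $Z_k\in\mathcal A_k$. Then $Z_k$ is a unit for $\mathcal A_k$. So $Z_1,Z_2$ are complementary idempotents commuting with $J(M_n)$.

The map $J_k=Z_kJ$ is a unital Jordan homomorphism into $\operatorname{End}(\operatorname{ran}Z_k)$, and it agrees with $L_k$ on $\mathfrak{sl}_n$. Therefore
$$\psi(E)=L_1(E-I/n)+L_2(E^*-I/n)+I_m/n=J_1(E)+J_2(E^*).$$
Apply [JR] to $J_1$ and $J_2$. ∎

## 3. Continuity of the functional calculus

Write $u[z_0,\dots,z_k]$ for divided differences. For a polynomial $u$, an upper triangular matrix $B$ with diagonal $(b_i)$, and $i<j$, one has the classical formula
$$u(B)_{ij}=\sum_{i=i_0<\dots<i_r=j}u[b_{i_0},\dots,b_{i_r}]\,B_{i_0i_1}\cdots B_{i_{r-1}i_r}.\tag{3}$$
For $u=z^d$ this is the expansion of $B^d$, since the divided differences of $z^d$ are complete homogeneous symmetric polynomials.

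We also use that the eigenvalue lists of a convergent sequence of matrices can be ordered so as to converge. When $g_i(\lambda)=f(\lambda_i)$ for one function $f$, the next lemma is a form of Niemiec's criteria [N].

**Lemma 7.** *Let $g:X^n\to\mathbb C^n$ be continuous and equivariant. Then $\hat g(\lambda\cdot P)=g(\lambda)\cdot P$ is well defined on $\mathcal D(X)$.*

1. *It is continuous if and only if $g$ has bounded interpolants.*
2. *For perfect $X$, it extends continuously to $\mathcal M(X)$ if and only if $g$ has continuous interpolants. The extension sends a matrix $A$ with eigenvalue list $\lambda$ to a polynomial in $A$ with eigenvalue list $g(\lambda)$.*

*Proof.* We have $p_{w\lambda}=p_\lambda$ and $g(\lambda)\cdot P=p_\lambda(\lambda\cdot P)$, so $\hat g$ is well defined.

(1) Suppose the interpolants are bounded. Let $A_k\to A$ in $\mathcal D(X)$, with eigenvalue lists $\lambda^k\to\lambda$. Every subsequence has a further subsequence along which $p_{\lambda^k}$ converges to a polynomial $p$. Then $p(\lambda_i)=g_i(\lambda)$. As $A$ is diagonalizable, $\hat g(A_k)\to p(A)=\hat g(A)$ along that subsequence. This proves continuity.

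Conversely, suppose $\hat g$ is continuous and fix $\mu\in X^n$. Choose $\epsilon>0$ so that $\hat g$ is bounded within operator-norm distance $2\epsilon$ of $\operatorname{diag}\mu$. For $\|\lambda-\mu\|_\infty\le\epsilon$, choose $i_0<\dots<i_k$ so that the $\lambda_{i_s}$ list the distinct entries of $\lambda$. The matrix
$$A=\operatorname{diag}\lambda+\epsilon\sum_{s=1}^kE_{i_{s-1}i_s}$$
is diagonalizable. By (3), the $(i_0,i_s)$ entry of $\hat g(A)$ is $\epsilon^sp_\lambda[\lambda_{i_0},\dots,\lambda_{i_s}]$. So the Newton coefficients of $p_\lambda$ are bounded near $\mu$.

(2) For perfect $X$, the set $\operatorname{Conf}_n(X)$ is dense in $X^n$. A continuous extension $\tilde p_\lambda$ of the interpolants is therefore symmetric in $\lambda$ and satisfies $\tilde p_\lambda(\lambda_i)=g_i(\lambda)$. Thus $A\mapsto\tilde p_\lambda(A)$ is the required extension. It is unique, because triangularization shows that $\mathcal D(X)$ is dense in $\mathcal M(X)$.

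Conversely, evaluate a continuous extension of $\hat g$ at $\operatorname{diag}\lambda+\sum_iE_{i,i+1}$. The first row is continuous on $X^n$. On $\operatorname{Conf}_n(X)$ it lists the Newton coefficients of $p_\lambda$. ∎

## 4. Spectral maps of connected sets

In this section $X$ is connected and has more than one point. It is therefore infinite and perfect.

We say that $y$ *separates* $x$ from $z$ if $X\setminus\{y\}=U\sqcup V$ with $U,V$ open, $x\in U$ and $z\in V$. Collapsing $U$ to $y$ then retracts $X$ onto $V\cup\{y\}$. That set is therefore connected, so
$$\text{if $y$ separates $x$ from $z$, then $x$ does not separate $y$ from $z$.}\tag{4}$$

We use the following classical theorem of Eilenberg [E] and Kok [K].

**Orderability theorem.** *For a connected Hausdorff space $X$ with more than one point, the following are equivalent: $X$ is orderable; $\operatorname{Conf}_2(X)$ is disconnected; among any three distinct points of $X$, one separates the other two.*

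The next proof adapts the ultrafilter proof of Arrow's theorem [KS].

**Lemma 8.** *Suppose $X$ is not orderable. Every continuous $h:X^n\to X$ with $h(\lambda)\in\{\lambda_1,\dots,\lambda_n\}$ is a coordinate projection.*

*Proof.* Fix $y\in X$ and all entries of $\lambda$ except one, called $t$. The set of $t\in X\setminus\{y\}$ where $h=y$ is closed in $X\setminus\{y\}$. So is its complement, where $h$ equals $t$ or one of the fixed entries different from $y$. This gives a replacement rule:

> Whether $h(\lambda)=y$ is unaffected by replacing an entry $u\ne y$ by a point $v\ne y$, provided $y$ does not separate $u$ from $v$.

For $S\subseteq\{1,\dots,n\}$ and $x\ne y$, consider the tuple equal to $x$ on $S$ and to $y$ elsewhere. Put $\omega(S)=1$ if $h$ takes the value $x$ there, and $\omega(S)=0$ otherwise. Since $\operatorname{Conf}_2(X)$ is connected, this is independent of $(x,y)$.

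Choose three distinct points, none of which separates the other two. Place them on the parts $S_1,S_2,S_3$ of any partition of $\{1,\dots,n\}$, with empty parts allowed. By the replacement rule, $h$ selects the point on $S_j$ exactly when $\omega(S_j)=1$. Hence
$$\omega(S_1)+\omega(S_2)+\omega(S_3)=1.$$
As $\omega(\emptyset)=0$, the function $\omega$ is additive with total mass one. It is therefore the point mass at some index $i$. Thus $h(\lambda)=\lambda_i$ whenever $\lambda$ has at most two distinct entries.

Now induct on the number of distinct entries. Suppose $\lambda$ has at least three, and $h(\lambda)=y\ne x=\lambda_i$. Let $z$ be a third entry.

If $y$ does not separate $x$ from $z$, replace every $z$ by $x$. The value of $h$ remains $y$. Otherwise, by (4), $x$ does not separate $y$ from $z$, and we replace every $z$ by $y$. The value of $h$ remains different from $x$. Both cases contradict the induction hypothesis. ∎

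**Proposition 9.** *The only equivariant spectral map of $X^n$ is the identity. Symmetric spectral maps exist exactly when $X$ is orderable. In that case they are sorting followed by a fixed permutation.*

*Proof.* If $X$ is not orderable, Lemma 8 shows that a spectral map is a fixed permutation of the coordinates. It is not symmetric. It is equivariant only if that permutation is central in $S_n$, hence trivial.

Suppose $X$ is orderable. Sorting is continuous, since it is a fixed permutation on each of the closed sets $\{\lambda_{w(1)}\preceq\dots\preceq\lambda_{w(n)}\}$. Each order interval $[a,b]$ is connected, being the image of $X$ under $x\mapsto\max(a,\min(x,b))$.

The chamber $K=\{\lambda_1\prec\dots\prec\lambda_n\}$ is connected. Indeed, two points of $K$ can each be joined within $K$ to their coordinatewise maximum, by raising the coordinates through order intervals, from the last to the first. So a spectral map satisfies $g_i(\lambda)=\lambda_{\pi(i)}$ on $\overline K$ for one permutation $\pi$. The symmetric case follows by density of $\operatorname{Conf}_n(X)$.

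Suppose $g$ is equivariant. Start at a point of $K$ and let $\lambda_{i+1}$ tend to $\lambda_i$ within the connected interval between them. This gives a point of $\overline K$ whose only coincidence is $\lambda_i=\lambda_{i+1}$. Equivariance forces $g_i=g_{i+1}$ there, so $\pi$ preserves $\{i,i+1\}$. This holds for every $i<n$, and $n\ge3$, so $\pi$ is the identity. Equivariance and density finish the proof. ∎

## 5. Proof of Theorem 3

Let $\phi$ be a preserver on $\mathcal N(X)$ or $\mathcal D(X)$, and let $\mathcal G$ be $\mathcal F^\perp$ or $\mathcal F$ accordingly. We first show that $\phi$ has one of the four types. For curves, the maps $\Theta$ and $\rho$ below appear in [C2]. The degree argument in Step 3 removes the need to move eigenvalues.

**Step 1: separating eigenvalues from frames.** Fix $a\in\operatorname{Conf}_n(X)$. There is a unique frame $\Theta(P)$ with
$$\phi(a\cdot P)=a\cdot\Theta(P).$$
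Its members are fixed polynomials in $\phi(a\cdot P)$, so $\Theta:\mathcal G\to\mathcal F$ is continuous.

Every $\phi(\lambda\cdot P)$ commutes with $a\cdot\Theta(P)$, so it is a linear combination of the $\Theta_i(P)$. The coefficients $\operatorname{tr}(\phi(\lambda\cdot P)\Theta_i(P))$ are continuous and belong to $\{\lambda_1,\dots,\lambda_n\}$. Since $\mathcal G$ is connected, they do not depend on $P$. Thus
$$\phi(\lambda\cdot P)=g(\lambda)\cdot\Theta(P)\tag{5}$$
for a spectral map $g$.

For $w\in S_n$, define $\rho(w)\in S_n$ by $g(w^{-1}a)=\rho(w)^{-1}a$. Applying (5) to $a\cdot wP=w^{-1}a\cdot P$, and then to $w\lambda\cdot wP=\lambda\cdot P$, gives
$$\Theta(wP)=\rho(w)\Theta(P),\qquad g(w\lambda)=\rho(w)g(\lambda).\tag{6}$$
The action on frames is free, so $\rho$ is a homomorphism.

Choose $b\in X^n$ whose only coincidence is $b_1=b_2$. Then $g(b)$ also has exactly one coincidence, say in positions $p,q$. By (6), $\rho((12))$ fixes $g(b)$. It is therefore the identity or $(pq)$.

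**Step 2: the case $\rho((12))=1$.** Here $\rho$ is trivial, so $g$ and $\Theta$ are symmetric.

Let $\lambda$ have a repeated entry. For every $w$ we have $g(\lambda)\cdot\Theta(P)=\phi(w\lambda\cdot P)$. The repeated entry can be moved to any two positions. So this matrix has the same value on any two frames that differ in at most two positions.

Such changes connect any two frames in $\mathcal G$, because $GL_n$ and $U(n)$ are generated by their elements acting on only two coordinates. Hence
$$g(\lambda)\cdot\Theta(P)\text{ is independent of }P\text{ for }\lambda\notin\operatorname{Conf}_n(X).\tag{7}$$

Taking $\lambda=b$ shows that $\Theta_p+\Theta_q$ and all the other $\Theta_i$ are constant. After relabelling and conjugating,
$$\Theta(P)=\big(Q(P)\oplus0,\ (I_2-Q(P))\oplus0,\ E_{33},\dots,E_{nn}\big).$$
If $Q$ is constant, $\phi$ has type III. Otherwise (7) forces $g_1=g_2$ outside $\operatorname{Conf}_n(X)$, and $\phi$ has type IV.

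**Step 3: the case $\rho((12))=(pq)$.** We claim that $\rho$ is injective. Define
$$\alpha:\mathcal F^\perp\to\mathbb{CP}^{n-1},\qquad\alpha(P)=\operatorname{ran}\Theta_p(P).$$
Let $u\in H^2(\mathcal F^\perp;\mathbb Q)$ be the pullback of the hyperplane class.

The self-adjoint frames with $P_i=E_{ii}$ for $i\ge3$ form a two-sphere $\Sigma$, on which $(12)$ acts antipodally. The matrix $b\cdot P$ is constant on $\Sigma$, so $\Theta_p+\Theta_q$ is constant there. Thus $\alpha$ maps $\Sigma$ into a projective line, which we identify with the unit sphere $S^2$.

By (6), $\alpha(-v)\ne\alpha(v)$ on $\Sigma$. Therefore
$$\frac{\alpha(v)-t\alpha(-v)}{\|\alpha(v)-t\alpha(-v)\|},\qquad0\le t\le1,$$
is a homotopy from $\alpha|_\Sigma$ to an odd map. By Borsuk's theorem its degree is odd. Hence $u\ne0$.

The space $\mathcal F^\perp$ is the complete flag manifold. Its second rational cohomology is spanned by the first Chern classes of the $n$ tautological line bundles, with the single relation that their sum is zero. It is thus the standard representation of $S_n$, which is irreducible and faithful.

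The normal subgroup $\ker\rho$ fixes $u$. Its fixed vectors form a nonzero subrepresentation, so it acts trivially. Hence $\ker\rho=1$, as claimed.

So $\rho$ is an automorphism taking a transposition to a transposition. It is therefore inner, say $\rho(w)=\tau w\tau^{-1}$. Replacing $(g,\Theta)$ by $(\tau^{-1}g,\tau^{-1}\Theta)$ preserves (5) and makes both maps equivariant.

Fix $x\ne y$ in $X$. By equivariance, $g(x,y,\dots,y)$ is $(x,y,\dots,y)$ or $(y,x,\dots,x)$. Thus $\Theta_1(P)$ is the spectral idempotent of $\phi(xP_1+y(I-P_1))$ at a fixed eigenvalue. It is a continuous function $\psi(P_1)$ of $P_1$ alone. Equivariance gives $\Theta_i(P)=\psi(P_i)$ for all $i$.

By Proposition 6, either $\psi(E)=\theta(E)$ for all $E$, or $\psi(E)=\theta(E^*)$ for all $E$. So $\phi$ has type I or II.

**Step 4: which formulas give preservers.** Types I and II are well defined by Lemma 7 and the identity
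$$g(\lambda)\cdot P^*=(\bar g(\lambda)\cdot P)^*.\tag{8}$$
Types III and IV are well defined because a matrix with simple spectrum determines $(\lambda,P)$ up to permutation, while for other matrices the formulas do not involve $P$.

All four types preserve spectra. They preserve commutativity because commuting diagonalizable matrices share a frame, which can be taken self-adjoint if both are normal.

On $\mathcal N(X)$ all four types are continuous. Indeed, by compactness of $\mathcal F^\perp$, every convergent sequence has a subsequence $\lambda^k\cdot P^k$ along which both $\lambda^k$ and $P^k$ converge. This proves (a).

On $\mathcal D(X)$, Lemma 7 and (8) handle types I and II. Type III defines a preserver even on $\mathcal M(X)$. A map of type IV is continuous at matrices with simple spectrum. Up to conjugation, it is the sum of the continuous map $\operatorname{diag}(g_2,g_2,g_3,\dots,g_n)$ and $(g_1-g_2)Q\oplus0$. The second term vanishes at matrices with a repeated eigenvalue. This gives the stated condition and proves (b).

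**Step 5: proof of (c).** Suppose $g$ is a symmetric spectral map with $g_1=g_2$ outside $\operatorname{Conf}_n(X)$.

If $X$ contains a connected set $Y$ with more than one point, Proposition 9 says that $g|_{Y^n}$ is a permuted sorting. This is impossible, since the only coincidence of a sorted tuple can occupy any of $n-1\ge2$ pairs of positions.

Now let $X$ be perfect and $n\ge4$. By density, $g(\lambda)$ is always a rearrangement of $\lambda$. Choose $\mu=(x,x,y,y,\mu_5,\dots,\mu_n)$ with no further coincidences. Perturbing one $y$ and passing to the limit gives $g_1(\mu)=x$. Perturbing one $x$ gives $g_1(\mu)=y$, a contradiction.

So type IV does not occur. Since $\mathcal D(X)$ is dense in $\mathcal M(X)$, the rest of (c) follows from (b), Lemma 7(2) and (8). ∎

## 6. The sets that admit eversion

Call a function on $Y\subseteq\mathbb C$ *$k$-bounded* if its divided differences of orders at most $k$, at distinct nodes, are bounded. Call it *$k$-continuous* if, for each $j\le k$, its divided difference of order $j$ extends continuously to $Y^{j+1}$. The next lemma is classical.

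**Lemma 10.** *Let $k\ge1$. A function $h$ on a nondegenerate compact interval is $k$-continuous if and only if it is $C^k$. It is $k$-bounded if and only if it is $C^{k-1,1}$.*

*Proof.* For $h\in C^j$, the Hermite–Genocchi formula expresses $h[t_0,\dots,t_j]$ as the integral of $h^{(j)}(\sum s_it_i)$ over the standard simplex. This is continuous in the nodes. If $h^{(j)}$ is Lipschitz, it is Lipschitz in the nodes, which bounds the divided difference of order $j+1$. This proves both "if" statements.

Suppose $h$ is $k$-continuous. Put $d_j(t)=h[t,\dots,t]$, with $j+1$ entries. Changing one node at a time gives, for $j<k$,
$$\frac{d_j(s)-d_j(t)}{s-t}=\sum_{a=1}^{j+1}h[\underbrace{s,\dots,s}_{a},\underbrace{t,\dots,t}_{j+2-a}].$$
Thus $d_j'=(j+1)d_{j+1}$, and $h\in C^k$.

If $h$ is $k$-bounded, changing one node at a time shows that its divided differences of orders below $k$ are Lipschitz. Hence $h$ is $(k-1)$-continuous and $d_{k-1}$ is Lipschitz. So $h\in C^{k-1,1}$. ∎

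**Lemma 11.** *Let $\gamma$ be a bi-Lipschitz bijection between compact perfect subsets of $\mathbb C$, with inverse $u$. Then $\gamma$ is $k$-bounded, respectively $k$-continuous, if and only if $u$ is.*

*Proof.* By symmetry it suffices to pass from $u$ to $\gamma$. We have $\gamma[s,t]=1/u[\gamma(s),\gamma(t)]$, and the denominator is bounded away from zero.

For $j\ge2$, let $B$ be bidiagonal, with distinct diagonal entries $t_0,\dots,t_j$ and ones above them. Replace $u$ and $\gamma$ by interpolating polynomials and apply (3) to the corner entry of $u(\gamma(B))=B$. We obtain the following case of the chain rule of [FL]:
$$0=\sum_{0=i_0<\dots<i_r=j}u[\gamma(t_{i_0}),\dots,\gamma(t_{i_r})]\prod_{s=1}^r\gamma[t_{i_{s-1}},t_{i_{s-1}+1},\dots,t_{i_s}].$$
The term with $r=1$ is $u[\gamma(t_0),\gamma(t_j)]\,\gamma[t_0,\dots,t_j]$. All other terms involve divided differences of $\gamma$ of order below $j$, and of $u$ of order at most $j$. Solve for $\gamma[t_0,\dots,t_j]$ and induct. ∎

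**Proposition 12.** *Let $X$ be connected, with more than one point. The map $\lambda\mapsto\bar\lambda$ on $X^n$ has bounded interpolants if and only if $X$ is a $C^{n-2,1}$ curve. It has continuous interpolants if and only if $X$ is a $C^{n-1}$ curve.*

*Proof.* Put $f(z)=\bar z$ and $k=n-1\ge2$.

**Localization.** The interpolants are bounded, respectively continuous, exactly when $f$ is $k$-bounded, respectively $k$-continuous, on a neighbourhood of each point of $X$.

In one direction, the divided differences of $f$ at entries of $\lambda$ equal those of $p_\lambda$. These are polynomials in the nodes and the coefficients of $p_\lambda$.

For the other direction, induct on $j\le k$ to show that the divided difference of order $j$ is locally bounded, respectively has a limit, at every point of $X^{j+1}$. At a constant tuple this is the hypothesis. At any other tuple, symmetry and the defining recursion reduce the order, with a denominator bounded away from zero. Newton's interpolation formula then gives the claim.

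**Reduction to a graph.** Either local condition implies that $f$ is locally $2$-bounded. We show that every point of $X$ then has arbitrarily small neighbourhoods that are Lipschitz graphs over nondegenerate compact intervals.

Rigid motions do not affect the conditions, so take the point to be $0$. Put $Y=X\cap\{|z|\le3r\}$. For all small $r$, we have $Y\ne X$ and $|f[a,b,c]|\le K$ on $Y$, with $K$ independent of $r$. Changing one node at a time gives
$$|f[a,b]-f[a',b']|\le12Kr\qquad\text{on }Y.$$
But $f[a,b]=e^{-2i\arg(a-b)}$. For small $r$, after a rotation, every chord of $Y$ therefore has slope at most one in absolute value. Thus
$$Y=\{t+ih(t):t\in S\},$$
where $S\subseteq\mathbb R$, the function $h$ is real and $1$-Lipschitz, and $h(0)=0$.

Suppose $\alpha<\beta$ both lie in $[-r,r]\setminus S$. The set $\{z\in Y:\alpha<\operatorname{Re}z<\beta\}$ lies in $\{|z|\le\sqrt2\,r\}$, so it is open in $X$. It is also closed in $X$, because $Y$ misses the two boundary lines. It is a proper subset of the connected set $X$, so it is empty.

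Hence $[-r,r]\setminus S$ is convex and does not contain $0$. For small $\delta>0$, it follows that $S\cap[-\delta,\delta]$ is one of $[-\delta,\delta]$, $[-\delta,0]$ and $[0,\delta]$. The graph over this interval is the required neighbourhood.

**Regularity of the graph.** On any Lipschitz graph over a nondegenerate compact interval, $\gamma(t)=t+ih(t)$ is bi-Lipschitz, with inverse $u(z)=(z+f(z))/2$. By Lemma 11, $f$ is $k$-bounded, respectively $k$-continuous, on the graph exactly when $h$ is. By Lemma 10, this means $h\in C^{k-1,1}$, respectively $h\in C^k$. This proves both directions. ∎

## 7. Proofs of Theorems 1, 2 and 4

*Proof of Theorem 1.* The set $X$ is infinite, perfect and not totally disconnected. So all parts of Theorem 3 apply, and type IV is absent. By Proposition 9, $g$ is the identity in types I and II, and type III gives exactly the sorting maps. The identity has bounded and continuous interpolants. Proposition 12 decides when type II occurs on $\mathcal D(X)$ and $\mathcal M(X)$. ∎

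*Proof of Theorem 2.* First let $X$ be connected. Sorting maps are not injective, so they are not standard. Eversion is not standard on $\mathcal D(X)$: it fixes $\mathcal N(X)$, which spans $M_n$, but is not the identity. A curve is non-orderable exactly when it is a Jordan curve. The result now follows from Theorem 1 and the orderability theorem.

Now let $X=U\sqcup V$, with $U,V$ nonempty and relatively open. Then $\operatorname{Conf}_2(X)$ is disconnected, since it projects onto $X$. It suffices to find a preserver on $\mathcal M(X)$ whose restriction to $\mathcal N(X)$ is not standard.

Let $E(A)$ be the spectral idempotent of $A$ for its eigenvalues in $U$. It is a polynomial in $A$. By the Riesz integral formula it is continuous on $\mathcal M(X)$, so its rank is locally constant.

If $|X|\ge3$, we may assume that $U$ contains distinct points $u,u'$. Fix $v\in V$ and define
$$\phi(A)=\begin{cases}A+\big(\operatorname{tr}(AE(A))I-2A\big)E(A),&\operatorname{rank}E(A)=2,\\ A,&\text{otherwise.}\end{cases}$$
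In the first case, $\phi$ exchanges the two eigenvalues lying in $U$. It is continuous, preserves spectra, and sends each $A$ to a polynomial in $A$. So it is a preserver.

It fixes $uR+v(I-R)$ for every rank-one orthogonal projection $R$, and the only standard map with this property is the identity. But it moves $\operatorname{diag}(u,u',v,\dots,v)$.

If $X=\{u,v\}$, put $\phi(A)=(u+v)I-A$ when $\operatorname{rank}E(A)=1$, and $\phi(A)=A$ otherwise. This preserver changes the trace of some normal matrix, because $n\ge3$. ∎

*Proof of Theorem 4.* The set $X$ is connected and not orderable. Fix a frame $P$, self-adjoint if the domain is $\mathcal N(X)$. The matrices $\phi(\lambda\cdot P)$, for $\lambda\in X^n$, commute. So $\mathbb C^m$ is a direct sum of nonzero common invariant subspaces, on each of which every $\phi(\lambda\cdot P)$ has a single eigenvalue $h(\lambda)$.

Each such $h$ is a normalized trace, so it is continuous. By Lemma 8 it is a coordinate projection. Grouping the subspaces accordingly gives mutually annihilating idempotents $\Theta_i(P)$ with sum $I$, such that the semisimple part of $\phi(\lambda\cdot P)$ is $\sum_i\lambda_i\Theta_i(P)$.

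Fix $x\ne y$ in $X$. Let $\psi(E)$ be the spectral idempotent at $x$ of $\phi(xE+y(I-E))$. It is continuous in $E$, and $\Theta_i(P)=\psi(P_i)$. Proposition 6 gives the stated formula.

When $m=n$, the formula shows that $\phi$ preserves characteristic polynomials. For a map defined on $\mathcal M(X)$, this extends from $\mathcal D(X)$ by density. So $\phi$ is a preserver. ∎

**Consequences for [C1].** For nonempty $X$, hypothesis (H) implies that $\operatorname{Conf}_2(X)$ is connected. Indeed, suppose a perfect $X$ splits as $U\sqcup V$ with both parts nonempty and open. The number of entries in $U$ is then a nonconstant, locally constant, symmetric function on $\operatorname{Conf}_n(X)$, contradicting transitivity. If $X$ is orderable, the action on components is free. So $X$ is connected and not orderable.

By Theorem 2, nonstandard preservers can therefore occur under (H) only for Jordan curves of the stated regularity. For a Jordan curve and $n\ge3$, cyclic order disconnects $\operatorname{Conf}_n(X)$. Hence, under the hypothesis of [C1, Theorem A], every preserver on each of the three domains is standard.
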